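\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Coproducts, commutators, and $1$-minimal models]
{Coproducts, commutators, and $1$-minimal models of cup-one algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porter and Suciu introduced $1$-minimal models for binomial cup-one
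differential graded algebras over $\Z$ and $\F_p$. We give a short,
self-contained proof that these models exist, are unique up to isomorphism,
and are functorial. The differential of a free algebra is treated as a
coproduct, so that the necessary identities become equalities of ring maps,
to be checked on generators. A commutator pairing takes the place of a
spectral sequence. We also isolate two conditions, valid in every cochain
algebra, which the original statement omits, and we show by examples that
neither can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Let $R$ be $\Z$ or $\F_p$. The $1$-cochains of a space with coefficients in
$R$ can be multiplied edge by edge; this is Steenrod's $\cup_1$-product in
degree one. Porter and Suciu axiomatized the resulting structure in
\cite{PS21}, under the name of binomial cup-one dga. In \cite{PS26} they
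developed for such algebras an analogue of Sullivan's $1$-minimal model
\cite{Sullivan}. Their central result, \cite[Theorem~1.3]{PS26}, asserts that
this model exists and is unique. It is also the foundation of the sequel
\cite{PSgroups}, on nilpotent quotients of fundamental groups. Related
integral models, built from cosimplicial binomial rings, are due to Ekedahl
\cite{Ekedahl} and Horel \cite{Horel}.

The purpose of this paper is to give a simpler proof of that result, and of
the functoriality statements that accompany it. Apart from elementary
algebra, the only thing we quote is the classical basis of the ring of
integer-valued polynomials.

\subsection{$1$-minimal models}
The terminology is recalled in Section~\ref{sect:defs}. Consider the following
conditions on a binomial cup-one dga $A$.
\begin{itemize}
\item[(T)] The $R$-module $A^2$ is torsion-free.
\item[(L)] $(c\cup a)\cup_1 b=c\cup(a\cup_1 b)$ for all $c\in A^0$ and
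$a,b\in A^1$.
\end{itemize}
Both hold in the cochain algebra of any space or $\Delta$-set, and in any
free binomial cup-one dga. Condition (T) is automatic if $R=\F_p$, and (L) is
automatic if $A^0=R$.

\begin{theorem}
\label{thm:main}
Let $A$ be a binomial cup-one dga over $R$ such that $H^0(A)=R$ and $H^1(A)$
is free of finite rank.
\begin{enumerate}
\item \label{main1}
If $A$ satisfies {\rm (T)}, then it has a $1$-minimal model
$\rho\colon\M\to A$, and $\rho$ is a $1$-quasi-isomorphism.
\item \label{main2}
For any two $1$-minimal models $\rho\colon\M\to A$ and
$\rho'\colon\M'\to A$, there exist a dga isomorphism $f\colon\M\to\M'$ and a
dga homotopy from $\rho$ to $\rho'f$. If $A$ satisfies {\rm (L)}, then $f$ can
be chosen to be an isomorphism of binomial cup-one dgas that carries each
stage $\M_n$ onto $\M'_n$.
\end{enumerate}
\end{theorem}

Conditions (T) and (L) do not appear in \cite[Theorem~1.3]{PS26}, but that
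statement is false without them. Example~\ref{ex:T} satisfies all the axioms
of \cite{PS26} over $\Z$ and has no $1$-minimal model. Example~\ref{ex:L},
over any $R$, has two models for which no $f$ as in \eqref{main2} preserves
$\cup_1$-products. Each condition enters our proof at a single point: (T) in
Lemma~\ref{lem:maps}, and (L) in Lemma~\ref{lem:homotopy}.

The same argument gives functoriality; compare
\cite[Theorems~10.3 and~10.8]{PS26}.

\begin{theorem}
\label{thm:functor}
Let $\psi\colon A\to A'$ be a morphism between algebras as in
Theorem~\ref{thm:main}, with $1$-minimal models $\rho\colon\M\to A$ and
$\rho'\colon\M'\to A'$. Suppose $A'$ satisfies {\rm (L)}.
\begin{enumerate}
\item There exist a morphism $f_\psi\colon\M\to\M'$ with
$f_\psi(\M_n)\subseteq\M'_n$ for all $n$, and a homotopy from $\psi\rho$ to
$\rho'f_\psi$. If $\psi$ is a $1$-quasi-isomorphism, then $f_\psi$ is an
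isomorphism.
\item If $\psi$ is a morphism of augmented algebras, then the homotopy can be
taken to preserve augmentations. This requirement determines $f_\psi$, and the
assignment $\psi\mapsto f_\psi$ then respects identities and composition.
\end{enumerate}
\end{theorem}

\subsection{Coproducts, commutators, and homotopies}
As in \cite{PS26}, we follow Sullivan's plan of killing classes in $H^2$ and
then lifting maps one generator at a time. The simplification is in the steps
that make this plan work over $R$. Each of them adapts a classical idea.

First, the formula for $d(a\cup_1b)$ in a free algebra says exactly that
$a\mapsto a\ot1+1\ot a-da$ is a ring map, and $d^2=0$ says that this map is
coassociative. Hirsch extensions are thus obtained at once
(Lemma~\ref{lem:coproduct}), without the auxiliary operations and degree-three
identities of \cite[\S6.3]{PS26}. The $\cup_1$-product on the cobar
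construction of a bialgebra goes back to Adams \cite{Adams}; see Kadeishvili
\cite{Kadeishvili}. The monoid dual to our coproduct appears in
\cite[\S7]{PS26}, and polynomial cochains on nilpotent groups appear in
\cite{Ekedahl}.

Second, one must show that the classes to be killed at each stage form a free
module of finite rank. In \cite[\S\S8--9]{PS26} this is deduced from a spectral
sequence and a computation of the cohomology of the fiber. We embed the module
in a finite power of $H^1(A)$ by an explicit formula
(Lemma~\ref{lem:commutator}). This is a polynomial version of the commutator
pairing of Iwahori--Matsumoto \cite{IM} and Ganea \cite{Ganea}.

Third, we describe homotopies by the usual equation for twisting cochains (see
\cite{Munkholm}), and observe that this equation, too, is an equality of ring
maps (Lemma~\ref{lem:homotopy}). No cup-one structure on tensor products is
needed. A single lifting step then yields uniqueness, functoriality, and
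rigidity in the augmented case. The lifts between two models are invertible by
a standard property of conilpotent coalgebras (Lemma~\ref{lem:unipotent}).

\section{Binomial cup-one differential graded algebras}
\label{sect:defs}

This section collects the definitions from \cite{PS26}. Modules, algebras, and
tensor products are over $R$; in particular, ``torsion-free'' is no restriction
when $R=\F_p$.

\subsection{Binomial rings}
A commutative $R$-algebra $B$ is \emph{binomial} if it is torsion-free and closed
under the operations $b\mapsto\binom{b}{n}$ (when $R=\Z$), or if $b^p=b$ for
all $b\in B$ (when $R=\F_p$). For a set $X$, let $P=P(X)$ be the ring of
integer-valued polynomials in $\Q[X]$, respectively the ring
$\F_p[X]/(x^p-x : x\in X)$. This is a binomial ring, whose elements may be
regarded as functions on $R^X$. It has a basis consisting of the products
\[
\zeta_I=\prod_{x\in X}\binom{x}{I(x)},
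\]
where $I\colon X\to\Z_{\ge0}$ has finite support, and takes values less than
$p$ if $R=\F_p$. Over $\Z$ this is Newton's interpolation formula
\cite[Proposition~XI.1.12]{CC}; over $\F_p$ it is a triangular change from the
monomial basis. In particular, $P(X)\ot P(Y)=P(X\sqcup Y)$. Let $\fm\subset P$
be the ideal of polynomials that vanish at $0$. We use two facts throughout.
\begin{enumerate}[label=(P\arabic*)]
\item \label{P1}
Every map from $X$ to a binomial ring $B$ extends to a ring map $P\to B$.
(Over $\Z$, evaluate in $B\ot\Q$; the $\zeta_I$ land in $B$.)
\item \label{P2}
For each $a\in\fm$ there is a nonzero $r\in R$ such that $ra$ is an $R$-linear
combination of nonconstant monomials. Hence ring maps from $P$ to a
torsion-free algebra are determined by their values on $X$.
\end{enumerate}

\subsection{Cup-one products and homotopies}
For a dga $A=\bigoplus_{i\ge0}A^i$ with product $\cup$, let $D^2\subseteq A^2$
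be the span of $A^1\cup A^1$.

\begin{definition}
\label{def:cup1}
A \emph{binomial cup-one dga} is a dga $A$ with bilinear operations
$\cup_1\colon A^1\times A^1\to A^1$, $\cup_1\colon D^2\times A^1\to A^2$, and
$\circ\colon D^2\times D^2\to D^2$, subject to the following axioms, in which
$a,b,a',b'\in A^1$ and $c\in A^0$.
\begin{enumerate}[label=(\roman*)]
\item \label{ax1}
The ring $A^0$ is binomial, and so is the ring $R\oplus A^1$ obtained by
adjoining a unit to $(A^1,\cup_1)$.
\item \label{ax2}
$(a\cup b)\cup_1a'=(a\cup_1a')\cup b+a\cup(b\cup_1a')$ and
$(a\cup b)\circ(a'\cup b')=(a\cup_1a')\cup(b\cup_1b')$.
\item \label{ax3}
$a\cup_1dc=a\cup c-c\cup a$.
\item \label{ax4}
If $da,db\in D^2$, then
\[
d(a\cup_1b)=-a\cup b-b\cup a+da\cup_1b+db\cup_1a-da\circ db .
\]
\end{enumerate}
\end{definition}

We reserve the word \emph{morphism} for a dga map that preserves $\cup_1$ in
degree one. Such a map also preserves binomial coefficients and the operations
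in \ref{ax2}. A \emph{$1$-quasi-isomorphism} is a dga map that is bijective on
$H^0$ and $H^1$ and injective on $H^2$.

The cochain algebra $C=C^*([0,1];R)$ has basis $t_0,t_1,u$, with
$dt_1=u=-dt_0$. The nonzero products of basis elements are $t_i^2=t_i$ and
$t_0u=ut_1=u$. A \emph{homotopy} from a dga map $\varphi_0\colon\M\to A$ to a
dga map $\varphi_1\colon \M\to A$ is a dga map $\Phi\colon\M\to A\ot C$ of the form
\begin{equation}
\label{eq:Phi}
\Phi(a)=\varphi_0(a)\ot t_0+\varphi_1(a)\ot t_1+h(a)\ot u .
\end{equation}
If $A$ has an augmentation, that is, a dga map $\varepsilon\colon A\to R$, we
say that $\Phi$ \emph{preserves augmentations} when $\varepsilon h=0$. (We will
always have $\M^0=R$, so that $\M$ has a unique augmentation, which
$\varphi_0$ and $\varphi_1$ preserve.)

\subsection{Hirsch extensions and $1$-minimal models}
Let $\T(X)$ be the tensor algebra on $\fm$, placed in degree one. Put
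$a\cup_1b=ab$ for $a,b\in\fm$, and define the other two operations by
\ref{ax2}. Together with a differential satisfying \ref{ax4}, this is a
\emph{free} binomial cup-one dga. Note that $H^1=Z^1$ in such an algebra. An
inclusion $\T(X)\subseteq\T(X\sqcup Y)$ of free binomial cup-one dgas is a
\emph{Hirsch extension} if $dy\in\T^2(X)$ for all $y\in Y$.

A \emph{colimit of Hirsch extensions} is the union $\M$ of a chain of Hirsch
extensions $R=\M_0\subseteq\M_1\subseteq\cdots$, where
$\M_n=\T(X_1\sqcup\dots\sqcup X_n)$ and each $X_n$ is finite, possibly empty.
Given a morphism $\rho\colon\M\to A$, write $\rho_n$ for its restriction to
$\M_n$, and put $K_n=\ker H^2(\rho_n)$.

\begin{definition}
\label{def:model}
The morphism $\rho\colon\M\to A$ is a \emph{$1$-minimal model} if
\begin{enumerate}[label=(M\arabic*)]
\item \label{M1} $H^0(\rho_1)$ and $H^1(\rho_1)$ are isomorphisms;
\item \label{M2} for each $n\ge1$, the classes $[dx]$ with $x\in X_{n+1}$ form
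a basis of $K_n$.
\end{enumerate}
\end{definition}

\section{Free binomial cup-one dgas}
\label{sect:free}

In this section we construct Hirsch extensions, and morphisms out of them.

\subsection{Differentials and coproducts}
Given a derivation $d$ of degree one on $\T(X)$, define a linear map
$\Delta\colon P\to P\ot P$ by
\begin{equation}
\label{eq:Delta}
\Delta1=1\ot1,\qquad \Delta a=a\ot1+1\ot a-da\quad(a\in\fm).
\end{equation}

\begin{lemma}
\label{lem:coproduct}
The pair $(\T(X),d)$ is a binomial cup-one dga if and only if $\Delta$ is a
coassociative ring map. In that case, for any family of $2$-cocycles
$(z_y)_{y\in Y}$ in $\T(X)$ there is a Hirsch extension $\T(X\sqcup Y)$ with
$dy=z_y$.
\end{lemma}

\begin{proof}
Axioms \ref{ax1}--\ref{ax3} hold for every $d$. For $z,z'\in\fm\ot\fm$ and
$b\in\fm$, we have $z\cup_1b=z\,(b\ot1+1\ot b)$ and $z\circ z'=zz'$ in the ring
$P\ot P$. Therefore
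\[
\Delta a\,\Delta b=ab\ot1+1\ot ab+a\ot b+b\ot a
-da\cup_1b-db\cup_1a+da\circ db ,
\]
and \ref{ax4} says that this equals $\Delta(ab)$. Moreover,
\begin{equation}
\label{eq:coassoc}
(\Delta\ot\id)\Delta a-(\id\ot\Delta)\Delta a
=(d\ot\id-\id\ot d)\,da=d^2a .
\end{equation}
Since $d^2$ is a derivation, the first claim follows.

For the second, use \ref{P1} to extend $\Delta$ to a ring map on
$P(X\sqcup Y)$ with $\Delta y=y\ot1+1\ot y-z_y$. Following $\Delta$ by
evaluation of either factor at $0$ gives the identity on the generators, hence
everywhere. So \eqref{eq:Delta} defines a map $d\colon\fm\to\fm\ot\fm$, which we
extend as a derivation. By \eqref{eq:coassoc}, the ring maps
$(\Delta\ot\id)\Delta$ and $(\id\ot\Delta)\Delta$ agree on $X\sqcup Y$, and so
they are equal.
\end{proof}

\subsection{Maps from free algebras}
Let $A$ be a binomial cup-one dga. By \ref{P1} and \ref{P2}, a map $X\to A^1$
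extends uniquely to a ring map $P\to R\oplus A^1$, and this takes $\fm$ into
$A^1$. It therefore extends uniquely to a map of graded algebras
$\varphi\colon\T(X)\to A$ that preserves $\cup_1$. The next lemma is
\cite[Lemma~6.3]{PS26}, with the hypothesis that its proof requires.

\begin{lemma}
\label{lem:maps}
Let $(\T(X),d)$ be a free binomial cup-one dga, and suppose $A$ satisfies
{\rm (T)}. If $d\varphi(x)=\varphi(dx)$ for all $x\in X$, then $\varphi$ is a
morphism.
\end{lemma}

\begin{proof}
Let $S$ be the kernel of $d\varphi-\varphi d\colon\fm\to A^2$. If $a,b\in S$,
then $d\varphi(a)$ and $d\varphi(b)$ lie in $D^2$, so \ref{ax4} applies in both
algebras and gives $ab\in S$. Thus $S$ contains all nonconstant monomials. By
\ref{P2} and (T), we get $S=\fm$, and $\fm$ generates $\T(X)$.
\end{proof}

\section{The existence of $1$-minimal models}
\label{sect:exist}

In this section we prove that the kernels $K_n$ are free of finite rank. The
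construction of the model is then immediate.

\subsection{The commutator pairing}
Write $RY$ for the linear span of a set $Y$ of generators.

\begin{lemma}
\label{lem:commutator}
Let $N=\T(X)\subseteq N'=\T(X\sqcup Y)$ be a Hirsch extension, with $X$ and $Y$
finite.
\begin{enumerate}
\item \label{com1} $Z^1(N')\subseteq N^1+RY$.
\item \label{com2} If $R=\Z$, there is a linear map
$\omega\colon H^2(N')\to Z^1(N')^Y$ whose kernel is contained in the image of
$H^2(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $G=R^{X\sqcup Y}$ are the ring maps $P(X\sqcup Y)\to R$. By
Lemma~\ref{lem:coproduct}, the rule $a(gk)=(\Delta a)(g,k)$ makes $G$ a monoid,
with identity $0$. The cochains of degree $j$ in $N'$ are the polynomial
functions on $G^j$ that vanish whenever an argument is $0$. By
\eqref{eq:Delta} and the Leibniz rule,
\begin{align*}
da(g,k)&=a(g)+a(k)-a(gk),\\
dz(g,k,l)&=z(k,l)-z(gk,l)+z(g,kl)-z(g,k).
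\end{align*}
For $y\in Y$, let $e_y\in G$ be the corresponding coordinate vector. The
differential of each generator lies in $N^2$, so it vanishes when one of its
arguments is $e_y$. Hence
\begin{equation}
\label{eq:central}
ge_y=e_yg=g+e_y\qquad(g\in G).
\end{equation}

\eqref{com1} A $1$-cocycle $a$ satisfies $a(g+e_y)=a(g)+a(e_y)$. Thus
$a-\sum_ya(e_y)\,y$ does not depend on the variables in $Y$.

\eqref{com2} For a $2$-cocycle $z$ and $e=e_y$, define a $1$-cochain by
\[
(\omega_yz)(g)=z(g,e)-z(e,g).
\]
Since $e$ is central, $\omega_y$ vanishes on coboundaries, and
\[
d(\omega_yz)(g,k)=dz(g,k,e)-dz(g,e,k)+dz(e,g,k)=0 .
\]
So we may put $\omega[z]=(\omega_yz)_{y\in Y}$.

Suppose $\omega[z]=0$, and fix $y$ and $e=e_y$. Expand the polynomial
$g\mapsto z(g,e)$ as $\sum_jb_j\binom{y}{j}$, with the $b_j$ integer-valued and
independent of $y$, and set $b=\sum_jb_j\binom{y}{j+1}$. Then $b(0)=0$, and
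Pascal's rule gives $b(ge)-b(g)=z(g,e)$; in particular, $b(e)=0$. The cocycle
$z'=z+db$ therefore satisfies $z'(g,e)=0$. It also satisfies $z'(e,g)=0$,
because $\omega_yz'=0$. The equations $dz'(g,k,e)=0$ and $dz'(e,g,k)=0$ now read
\[
z'(g,ke)=z'(g,k)=z'(eg,k).
\]
By \eqref{eq:central}, $z'$ does not involve $y$. It is thus a cocycle in the
Hirsch extension of $N$ by $Y\setminus\{y\}$, and it is still annihilated by
the remaining components of $\omega$. Induction on the size of $Y$ finishes
the proof.
\end{proof}

\begin{lemma}
\label{lem:kernel}
Let $\M_n$, $n\ge1$, be a stage of a colimit of Hirsch extensions, and let
$\rho_n\colon\M_n\to A$ be a morphism for which \ref{M2} holds at all indices
less than $n$. Then $Z^1(\M_n)=RX_1$, and $K_n$ is free of finite rank.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commutator}\eqref{com1}, a $1$-cocycle of $\M_n$ has the form
$a+\sum_{x\in X_n}r_xx$ with $a\in\M_{n-1}^1$. If $n=1$, then $a=0$. If $n>1$,
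then $\sum r_x[dx]=0$ in $H^2(\M_{n-1})$, so all $r_x$ vanish by \ref{M2}. The
first claim follows by induction.

Over $\F_p$ the second claim is clear, as $\M_n^2$ is finite-dimensional. Let
$R=\Z$. A class in $H^2(\M_{n-1})$ that maps into $K_n$ belongs to $K_{n-1}$,
and so maps to zero, by \ref{M2} or because $K_0=0$. By
Lemma~\ref{lem:commutator}\eqref{com2}, $\omega$ embeds $K_n$ in the finitely
generated free abelian group $(\Z X_1)^{X_n}$.
\end{proof}

\subsection{Construction of the model}
Every $1$-minimal model $\rho\colon\M\to A$ is a $1$-quasi-isomorphism. Indeed,
$H^1(\M)=RX_1=H^1(\M_1)$ by Lemma~\ref{lem:kernel}, while a class in the kernel
of $H^2(\rho)$ comes from some $K_n$ and thus dies in $\M_{n+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main1}]
Choose cocycles $a_x\in A^1$, indexed by a set $X_1$, whose classes form a basis
of $H^1(A)$. Lemmas~\ref{lem:coproduct} and~\ref{lem:maps} give $\M_1=\T(X_1)$
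with $dx=0$, and a morphism $\rho_1$ with $\rho_1(x)=a_x$. Condition \ref{M1}
holds by Lemma~\ref{lem:kernel}.

Suppose $\rho_n$ has been constructed. By Lemma~\ref{lem:kernel}, $K_n$ has a
finite basis $([z_x])_{x\in X_{n+1}}$. Choose $a_x\in A^1$ with
$da_x=\rho_n(z_x)$. Lemma~\ref{lem:coproduct} gives a Hirsch extension
$\M_{n+1}$ with $dx=z_x$, and Lemma~\ref{lem:maps} extends $\rho_n$ to it by
$x\mapsto a_x$. The union of the $\rho_n$ is a $1$-minimal model.
\end{proof}

\section{Uniqueness and functoriality}
\label{sect:unique}

In this section we lift maps through a $1$-minimal model, up to homotopy, and
show that the lifts between two models are invertible. Throughout,
$\M=\T(X)$ is a colimit of Hirsch extensions.

\subsection{Weights}
Assign positive integer weights $|x|$ to the generators, one stage at a time,
so that the polynomial $dx\in P\ot P$ has weighted degree at most $|x|$. This is
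possible because $dx$ involves only earlier generators. (Over $\F_p$, degrees
refer to representatives with all exponents less than $p$; passing to such a
representative does not raise the degree.) Put $|I|=\sum_xI(x)|x|$.

The ring map $\Delta$ substitutes for each $x$ a polynomial of weighted degree
at most $|x|$, so it does not raise weighted degrees. Also, $\zeta_I$ is a
nonzero multiple of the monomial $x^I$ plus terms of lower degree. Consequently,
\begin{equation}
\label{eq:weights}
d\zeta_I\in\operatorname{span}\{\zeta_J\ot\zeta_K :
J,K\ne0,\ |J|+|K|\le|I|\}.
\end{equation}

\begin{lemma}
\label{lem:unipotent}
A dga map $g\colon\M\to\M$ that induces the identity on $H^1$ is bijective.
\end{lemma}

\begin{proof}
The map $d\colon\fm\to\fm\ot\fm$ is coassociative, by \eqref{eq:coassoc}. Let
$d_k\colon\fm\to\fm^{\ot k}$ be its iterates, with $d_1=\id$. By
\eqref{eq:weights}, each $a\in\fm$ is annihilated by some $d_k$. The submodule
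$Z=Z^1(\M)$ is fixed pointwise by $g$, and it is a direct summand of the free
module $\fm$, since $\fm/Z$ embeds in $\fm\ot\fm$.

If $d_{k+1}a=0$, then applying $d$ to any one factor of $d_ka$ gives zero, and
so $d_ka\in Z^{\ot k}$. Hence $d_k(ga-a)=g^{\ot k}d_ka-d_ka=0$. Thus $g-\id$
maps $\ker d_{k+1}$ into $\ker d_k$, and is locally nilpotent on $\fm$. It
follows that $g$ is bijective on $\fm$, and therefore on $\M$.
\end{proof}

\subsection{The homotopy equation}
Let $\varphi_0,\varphi_1\colon\M\to A$ be dga maps. As $\M$ is a tensor
algebra, each linear map $h\colon\fm\to A^0$ determines a unique algebra map
$\Phi$ of the form \eqref{eq:Phi}. In degree two, its last component is
\[
h(a\ot b)=\varphi_0(a)\cup h(b)-h(a)\cup\varphi_1(b).
\]
Comparing the coefficients of $u$ in $d\Phi(a)$ and $\Phi(da)$, we see that
$\Phi$ is a homotopy if and only if
\begin{equation}
\label{eq:H}
dh(a)=\varphi_1(a)-\varphi_0(a)+h(da)
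\end{equation}
for all $a\in\fm$. The same applies to the tensor algebra $T(V)$ on any direct
summand $V\subseteq\fm$ with $dV\subseteq V\ot V$. We write
$\hat h\colon P\to A^0$ and $\hat\varphi_i\colon P\to R\oplus A^1$ for the
linear maps that send $1$ to $1$ and agree with $h$ and $\varphi_i$ on $\fm$.

\begin{lemma}
\label{lem:homotopy}
Suppose $A$ satisfies {\rm (L)}, $\varphi_0$ and $\varphi_1$ are morphisms, and
$\hat h$ is a ring map. If \eqref{eq:H} holds on $X$, then it holds on $\fm$.
\end{lemma}

\begin{proof}
By (L), $(A^1,\cup_1)$ is a nonunital commutative algebra over $A^0$. So
$B=A^0\oplus A^1$ is a commutative ring under the product
\[
(c+a)\cdot(c'+a')=cc'+(c\cup a'+c'\cup a+a\cup_1a'),
\]
and it is torsion-free by \ref{ax1}. Define $\tau\colon A^0\to B$ by
$\tau(c)=c+dc$. Axiom \ref{ax3} says that $a\cdot\tau(c)=a\cup c$ for
$a\in A^1$. In particular,
$\tau(c)\cdot\tau(c')=cc'+c\cup dc'+dc\cup c'=\tau(cc')$.

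We thus have two ring maps $P\ot P\to B$, which send $a\ot b$ to
$\hat\varphi_0(a)\cdot\tau\hat h(b)$ and to $\hat h(a)\cdot\hat\varphi_1(b)$.
For $a\in\fm$ with $da=-\sum a'\ot a''$, their values on $\Delta a$ are
\begin{gather*}
\varphi_0(a)+h(a)+dh(a)+\sum\varphi_0(a')\cup h(a''),\\
h(a)+\varphi_1(a)+\sum h(a')\cup\varphi_1(a'').
\end{gather*}
Equation \eqref{eq:H} is the equality of these two expressions. As $\Delta$ is
a ring map, the claim follows from \ref{P2}.
\end{proof}

\subsection{Lifting maps to a $1$-minimal model}

\begin{proposition}
\label{prop:lift}
Let $\rho'\colon\M'\to A$ be a $1$-minimal model, and let
$\varphi\colon\M\to A$ be a morphism.
\begin{enumerate}
\item \label{lift1} There exist a dga map $f\colon\M\to\M'$ and a homotopy from
$\varphi$ to $\rho'f$.
\item \label{lift2} If $A$ satisfies {\rm (L)}, then $f$ can be chosen to be a
morphism with $f(\M_n)\subseteq\M'_n$ for all $n$.
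\item \label{lift3} If $A$ is augmented, then in both cases the homotopy can be
chosen to preserve augmentations. Only one dga map $f$ admits such a homotopy.
\end{enumerate}
\end{proposition}

\begin{proof}
All three parts rest on the following step. Suppose $f$ and the homotopy
$\Phi$ are given on a sub-dga $T(V)$ as above, and let $a\in\fm$ satisfy
$da\in V\ot V$. The values $m=f(a)$ and $c=h(a)$ that we seek are the solutions
$(m,c)\in(\M')^1\times A^0$ of
\begin{equation}
\label{eq:step}
dm=f(da),\qquad dc=\rho'(m)-\varphi(a)+h(da).
\end{equation}
The coefficient of $u$ in the equation $d\Phi(da)=0$ gives
\[
\rho'f(da)=d\big(\varphi(a)-h(da)\big).
\]
Since $H^2(\rho')$ is injective, the first equation in \eqref{eq:step} has a
solution $m$, unique up to adding a cocycle. For any such $m$, the right side of
the second equation is a cocycle. Since $\rho'$ maps $Z^1(\M')$ isomorphically
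onto $H^1(A)$, exactly one choice of $m$ makes it a coboundary. So
\eqref{eq:step} is solvable, $m$ is unique, and $c$ is unique up to adding an
element of $H^0(A)=R$.

\eqref{lift1} Apply the step to the basis elements $\zeta_I$ of $\fm$, by
induction on $|I|$. By \eqref{eq:weights}, we may take $V$ to be the span of
the basis elements of smaller weight.

\eqref{lift2} Suppose we have a morphism $f\colon\M_n\to\M'_n$ and a homotopy on
$\M_n$ for which $\hat h$ is a ring map; for $n=0$ this is trivial. Apply the
step with $T(V)=\M_n$ to each $x\in X_{n+1}$. The class of $f(dx)$ lies in
$\ker H^2(\rho'_n)$, so $f(dx)$ is a coboundary in $\M'_{n+1}$. Since
$Z^1(\M')\subseteq\M'_1$, the solution $m$ lies in $\M'_{n+1}$. By
Lemma~\ref{lem:maps}, the assignments $x\mapsto m$ extend $f$ to a morphism
$\M_{n+1}\to\M'_{n+1}$. By \ref{P1}, the assignments $x\mapsto c$ extend
$\hat h$ as a ring map to $A^0$. By Lemma~\ref{lem:homotopy}, this defines a
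homotopy on $\M_{n+1}$.

\eqref{lift3} At each step, take the unique solution with $\varepsilon(c)=0$.
Then $\varepsilon h=0$; in case \eqref{lift2} this holds because the ring map
$\varepsilon\hat h$ vanishes on $X$, hence on $\fm$. Conversely, for any $f$
and any homotopy with $\varepsilon h=0$, the pair $(f(\zeta_I),h(\zeta_I))$ is
this unique solution for $a=\zeta_I$. So $f$ and $h$ are determined, by
induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main2}]
Proposition~\ref{prop:lift} gives dga maps $f\colon\M\to\M'$ and
$f'\colon\M'\to\M$, with homotopies from $\rho$ to $\rho'f$ and from $\rho'$ to
$\rho f'$. By \eqref{eq:H}, homotopic maps agree on $H^1$. Hence $f'f$ and $ff'$
induce the identity on $H^1$, and are bijective by Lemma~\ref{lem:unipotent}.
So $f$ is bijective. Under (L), we may take $f$ and $f'$ to be morphisms that
preserve stages, and the same argument applies to their restrictions to $\M_n$
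and $\M'_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
Apply Proposition~\ref{prop:lift} to $\psi\rho$. If $\psi$ is a
$1$-quasi-isomorphism, then $\psi\rho$ is a $1$-minimal model of $A'$, and the
preceding proof shows that $f_\psi$ is bijective.

Compatibility with identities and composition follows from uniqueness, once we
know that augmentation-preserving homotopies can be concatenated. Give
$\Hom(P,A)$ the associative product $\alpha*\beta=\cup\,(\alpha\ot\beta)\Delta$.
Then \eqref{eq:H} reads
\begin{equation}
\label{eq:conv}
d\hat h=\hat h*\hat\varphi_1-\hat\varphi_0*\hat h .
\end{equation}
If $\hat h$ solves this equation for $(\varphi_0,\varphi_1)$ and $\hat h'$
solves it for $(\varphi_1,\varphi_2)$, then $\hat h*\hat h'$ solves it for
$(\varphi_0,\varphi_2)$, by the Leibniz rule. It preserves augmentations if both
factors do.
\end{proof}

\section{Two examples}
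\label{sect:examples}

In this final section we show that neither (T) nor (L) can be deleted from
Theorem~\ref{thm:main}. Nothing here is used in the proofs above.

\subsection{Torsion in degree two}

\begin{example}
\label{ex:T}
Let $A=\Z[a]/(2a^2,a^3)$, with $a$ in degree one and $d=0$. Put $a\cup_1a=a$,
$a^2\cup_1a=0$, and $a^2\circ a^2=a^2$. Then $\Z\oplus A^1\cong\Z\times\Z$ is
binomial, and the other axioms in Definition~\ref{def:cup1} are either trivial
or reduce to $2a^2=0$. Moreover, $H^0(A)=\Z$ and $H^1(A)=\Z a$.

A $1$-minimal model would have $X_1=\{x\}$ and $\rho(x)=\pm a$. But
$d\binom{x}{2}=-x\ot x$, so $a^2=\rho(x\ot x)$ would be a coboundary, which it
is not. Hence $A$ has no $1$-minimal model.
\end{example}

\subsection{Cup-one products that are not linear over $A^0$}

\begin{example}
\label{ex:L}
Let $\Gamma$ be the graph with vertices $v_0,v_1$, an edge $e$ from $v_0$ to
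$v_1$, loops $\ell_1,\ell_2$ at $v_0$, and a loop $\ell_3$ at $v_1$. Let $A$ be
the dga $C^*(\Gamma;R)$. Identify $A^1$ with $R^4$ by
\[
a\mapsto\big(a(e),\ a(\ell_1),\ a(\ell_2),\ a(\ell_3)-a(\ell_1)\big),
\]
and let $\cup_1$ be the coordinatewise product. Axiom \ref{ax1} is clear, and
\ref{ax2}, \ref{ax4} hold because $A^2=0$. Both sides of \ref{ax3} are supported
on $e$, where they equal $a(e)(c(v_1)-c(v_0))$. We have $H^0(A)=R$ and
$H^1(A)\cong R^3$, so $A$ has a $1$-minimal model $\M=\T(X)\to A$.

Give $\Lambda=\Hom(P,R)$ the product dual to $\Delta$, and call the ring maps
$P\to R$ its \emph{points}. Since $A^2=0$, a morphism $\M\to A$ amounts to a
quadruple of points $(w,g_1,g_2,g_3)$, and the maps it induces in cohomology do
not depend on $w$. By changing $w$ in the given model, we obtain two
$1$-minimal models
\[
\rho=(1,g_1,g_2,g_3),\qquad\rho'=(g_2,g_1,g_2,g_3).
\]

Suppose there is a homotopy from $\rho$ to $\rho'f$, for some morphism
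$f\colon\M\to\M$. Then $\rho'f=(g_2',g_1',g_2',g_3')$ for certain points $g_i'$.
Define $c_i\in\Lambda$ by $c_i(a)=\hat h(a)(v_i)$. Evaluating \eqref{eq:conv} on
the four edges gives
\begin{gather*}
c_1=c_0g_2',\qquad g_1c_0=c_0g_1',\qquad g_2c_0=c_0g_2',\\
(g_1+g_3-1)\,c_1=c_1\,(g_1'+g_3'-1).
\end{gather*}
Thus $c_1=g_2c_0$, and
\begin{equation}
\label{eq:obstruction}
(g_1+g_3-1)\,g_2c_0=g_2g_1c_0+g_2c_0\,(g_3'-1).
\end{equation}

We test this equation in a finite group. Since $H^1(\rho)$ is bijective, the
points $g_1,g_2,g_3$ restrict to coordinates on $Z^1(\M)$. Choose cocycles
$a_1,a_2$ with $g_j(a_i)=\delta_{ij}$ for $j=1,2,3$. Since $H^2(\M)=0$, there is
an $a_3\in\fm$ with $da_3=a_1\ot a_2$, and we may arrange that $g_3(a_3)=0$.
Let $Q$ be the Heisenberg group $\F_p^3$ (for any prime $p$, if $R=\Z$), with
product
\[
rs=(r_1+s_1,\ r_2+s_2,\ r_3+s_3-r_1s_2).
\]
The ring $P/pP$ is binomial over $\F_p$, so sending the coordinates of $Q$ to
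$a_1,a_2,a_3$ defines a ring map $\F_p^Q\to P/pP$. It preserves coproducts, as
one sees on the generators. Dualizing yields a ring map $\Lambda\to\F_p[Q]$,
which takes each point $g$ to the group element $(g(a_1),g(a_2),g(a_3))$.

In $\F_p[Q]$ we have $g_3=1$ and $g_1g_2\ne g_2g_1$. The element $c_0$ has
augmentation $1$, so it is a unit, $Q$ being a finite $p$-group. Equation
\eqref{eq:obstruction} becomes
\[
c_0\,(g_3'-1)\,c_0^{-1}=g_2^{-1}g_1g_2-g_1 .
\]
The coefficient of $1\in Q$ is a trace on $\F_p[Q]$, and it vanishes on the
right side. It therefore vanishes on $g_3'-1$, which forces $g_3'=1$ in $Q$.
But then $g_1$ and $g_2$ commute, a contradiction. Hence no morphism $f$ makes
$\rho$ homotopic to $\rho'f$.
\end{example}

\begin{remark}
In \cite{PS26}, homotopies are constructed by regarding $A\ot C$ as a binomial
cup-one dga \cite[Corollary~5.13]{PS26}. With the $\cup_1$-product specified
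there, the operation $\circ$ is in general not well defined. Indeed, for
$a\in A^1$ the element $a\ot u$ equals both $(a\ot t_0)\cup(1\ot u)$ and
$-(1\ot u)\cup(a\ot t_1)$, so that \ref{ax2} assigns to $(a\ot u)\circ(b\ot u)$
both the value $(a\cup_1b)\ot u$ and the value $0$.
Lemma~\ref{lem:homotopy} takes the place of that construction.
\end{remark}

\end{document}
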